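# A short proof of fast growth of periodic points and universal dynamics for semigroup actions on the interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asaoka, Shinohara and Turaev proved that, in an explicit open set of $C^r$ semigroup actions on the interval, a generic action has arbitrarily fast growth of periodic points and universal dynamics. We give a short proof of their theorems for all $1\le r\le\infty$, with no induction on flat periodic orbits. Adding one generic constant to two generators already makes the semigroup dense among all increasing smooth maps of a fixed interval. Universality follows at once, and fast growth needs only a perturbation on one small interval. The proof also gives universal semigroups with polynomial generators.

## 1. Introduction

### 1.1. The theorem

We use the setting of [1]. Let $\mathcal E^r$ be the space of $C^r$ maps $f:[0,1]\to(0,1)$ with $f'>0$. For a triple $\rho=(f_0,f_1,f_2)\in(\mathcal E^r)^3$ and a word $\omega=s_n\dots s_1$, put $\rho^\omega=f_{s_n}\circ\dots\circ f_{s_1}$ and $|\omega|=n$. Let $\mathrm{Fix}_a(f)$ be the set of fixed points of $f$ at which $f'<1$.

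The pair $(f_1,f_2)$ is a *blender* on a closed interval $J\subset(0,1)$ if, for each $x\in J$, the closure of the forward orbit of $x$ under $f_1,f_2$ contains $J$. The blender is *persistent* if all $C^1$-nearby pairs are blenders on $J$.

A *repeller–attractor pair* of $f$ consists of fixed points $p,q$ with $\lambda=f'(p)>1>\mu=f'(q)$, such that the open interval $I$ between them contains no fixed point. For $r\ge2$, Sternberg's theorem [11] gives unique $C^r$ coordinates $\varphi$ on $W^u(p)$ and $\psi$ on $W^s(q)$ with
$$\varphi\circ f=\lambda\varphi,\qquad \psi\circ f=\mu\psi,\qquad \varphi'(p)=\psi'(q)=1.$$
The *transition map* of the pair is $H=\psi\circ(\varphi|_I)^{-1}$. It maps the half-line $\varphi(I)$ onto the half-line $\psi(I)$. Write
$$Ag=\frac{g''}{g'},\qquad Sg=\frac{g'''}{g'}-\frac32\Big(\frac{g''}{g'}\Big)^2 .$$

Let $\mathcal W^r(J)$ be the set of $C^r$ triples satisfying the following conditions.

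- **(B)** $(f_1,f_2)$ is a persistent blender on $J$, and $f_0$ has a repeller–attractor pair in $\operatorname{Int}J$.
- **(A)** If $r\ge2$, then $AH(x)$ takes both signs as $H$ ranges over the transition maps of such pairs and $x$ over the domain of $H$.
- **(S)** If $r\ge3$, then the same holds for $SH(x)$.

Let $\mathcal W^r_\#(J)\subset\mathcal W^r(J)$ consist of the triples for which the forward orbit of every $x\in[0,1]$ meets $\operatorname{Int}J$. The unions over $J$ are denoted by $\mathcal W^r$ and $\mathcal W^r_\#$.

A triple $\rho$ *realizes* $(g_1,\dots,g_N)\in(\mathcal E^r)^N$ if there are words $\omega_k$ and one diffeomorphism $\Phi$ from $[0,1]$ onto a subinterval of $[0,1]$ such that $g_k=\Phi^{-1}\circ\rho^{\omega_k}\circ\Phi$ for all $k$. It is *$C^r$-universal* if, for every $N$, it realizes a dense subset of $(\mathcal E^r)^N$.

**Theorem 1** ([1, Main Result and Theorems 2.1–2.3]). *Let $1\le r\le\infty$ and let $(a_n)$ be a sequence of positive integers. The sets $\mathcal W^r$ and $\mathcal W^r_\#$ are open and non-empty, and the following hold.*

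*(a) A generic $\rho\in\mathcal W^r$ satisfies*
$$\limsup_{n\to\infty}\frac1{a_n}\sum_{|\omega|=n}\#\mathrm{Fix}_a(\rho^\omega)=\infty .$$

*(b) A generic $\rho\in\mathcal W^r$ is $C^r$-universal.*

*(c) For a generic $\rho\in\mathcal W^r_\#$, a generic infinite word $\dots s_2s_1$ satisfies*
$$\limsup_{n\to\infty}\frac{\#\mathrm{Fix}_a(\rho^{s_n\dots s_1})}{a_n}=\infty .$$

### 1.2. Previous work

The proof in [1] constructs $r$-flat periodic points, whose return map is $x+o(x^r)$, by induction on $r$. Orders $1$, $2$, $3$ and $\ge4$ need four different constructions. For finite $r\ge 3$, one $r$-flat orbit is assembled from $25\cdot9^{r-3}$ neutral orbits, using lemmas that cancel germs and connect orbits while keeping the supports of the perturbations apart. Fast growth then follows by Kaloshin's argument [7]. Universality needs a further construction, with $4N$ infinitely flat orbits for $N$ target maps.

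The case $r=1$ of (a) is an analogue of a result of Bonatti, Díaz and Fisher [5]. The sequel [2] extends the growth theorem to partially hyperbolic diffeomorphisms by the same induction. The later papers [8, 9] refer to [1, 2] for these results, and I know of no other proof of Theorem 1.

### 1.3. What is new

A *local map* is a $C^\infty$ function with positive derivative on an open interval. Local maps are composed on their natural domains, which may be empty. For smooth functions, $g_n\to g$ means that every compact subset of the domain of $g$ eventually lies in the domain of $g_n$, and that $g_n$ converges to $g$ uniformly on it with all derivatives.

Composition and inversion of local maps respect this convergence. If $\Gamma$ is a semigroup of local maps, let $\overline\Gamma$ be the set of local maps that are limits of its elements. This is again a semigroup, and it is closed by a diagonal argument.

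For $\rho\in\mathcal W^\infty(J)$, choose pairs $(p_i,q_i)$, $1\le i\le4$, not necessarily distinct, that witness (A) and (S). Denote their data by $I_i,\lambda_i,\mu_i,H_i$. Let $\Gamma(\rho)$ be the semigroup of local maps generated by
$$f_0|_{I_1},\ \dots,\ f_0|_{I_4},\qquad f_1|_{(0,1)},\qquad f_2|_{(0,1)} .$$
Call $\rho$ **rich** if, for some such choice, $\overline{\Gamma(\rho)}$ contains every local map whose domain and image lie in $I_1$.

**Theorem 2.** *Let $\rho\in\mathcal W^\infty(J)$, with pairs chosen as above, satisfy*
$$\log\lambda_j/\log\mu_i\notin\mathbb Q\qquad\text{for all } i,j. \tag{1}$$
*Then $\rho_t=(f_0,\,f_1+t,\,f_2+t)$ is rich for a residual set of $t$ near $0$.*

**Corollary 3.** *The $C^\infty$-universal triples of polynomials are dense in $\mathcal W^r$ for every $r$.*

Theorem 2, Corollary 3 and the resulting proof of Theorem 1 are the contributions of this paper. The construction in [1] uses bump functions, so it does not give analytic universal triples.

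The proof has three steps.

1. Affine maps and the $H_i$ generate a dense semigroup of local maps (§2).
2. In the coordinates $\psi$ and $\varphi$, passages from an attractor to a repeller through the blender approximate all affine maps (§3).
3. In a rich triple, any excursion from $I_1$ back to $I_1$ can be approximately undone. A local correction then gives a whole interval of periodic points (§4).

Sections 5 and 6 contain the elementary properties of $\mathcal W^r$ and the Baire arguments. No result of [1, 2] is used. Apart from Sternberg's theorem, which enters the definition of $\mathcal W^r$, we use only textbook analysis.

**Credit for ideas.** Affine limits of return maps near heterodimensional cycles, and the role of (1), are familiar from work of Bonatti–Díaz [4] and Li–Turaev [8]. Vector fields in the closure of a pseudogroup go back to Shcherbakov and Nakai [10]. The cone of vector fields attached to a semigroup is a standard tool of control theory [6], and Lie algebras of vector fields are applied to renormalization in [3]. The bracket of $x^2$ and $x^k$ in §2 and the series in §5 also appear in [1].

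## 2. Affine maps and the sign conditions generate everything

We regard $X\in C^\infty(\mathbb R)$ as a vector field and write $X^s$ for its time-$s$ map, which is a local map. The notation $g_\varepsilon=\mathrm{id}+\varepsilon X+o(\varepsilon)$ means that $(g_\varepsilon-\mathrm{id})/\varepsilon\to X$ as $\varepsilon\downarrow0$, in the sense of §1.3. We need the convergence of Euler's method:
$$g_\varepsilon=\mathrm{id}+\varepsilon X+o(\varepsilon)\quad\Longrightarrow\quad (g_{s/n})^n\to X^s\ \text{ for every } s>0. \tag{2}$$

To recall the proof, fix a compact subset of the domain of $X^s$. Let $e_k$ be the uniform distance on it between $(g_{s/n})^k$ and $X^{ks/n}$. As long as $e_k\le1$, we have $e_{k+1}\le(1+C/n)e_k+o(1/n)$, uniformly in $k<n$. Hence $e_n\to0$. This argument works in any dimension. Applying it to the tangent maps $(x,v)\mapsto(g_\varepsilon(x),g_\varepsilon'(x)v)$ and the field $(X(x),X'(x)v)$ gives convergence of first derivatives. Repeating this gives all derivatives.

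**Lemma 4.** *Let $\mathcal G$ be a closed semigroup of local maps that contains all increasing affine maps. Suppose that each of $AH(z)$ and $SH(z)$ takes both signs as $H$ ranges over $\mathcal G$ and $z$ over the domain of $H$. Then $\mathcal G$ contains every local map.*

*Proof.* Let $\mathcal C$ be the set of $X\in C^\infty(\mathbb R)$ such that $X^s\in\mathcal G$ for all $s>0$. It is invariant under multiplication by positive constants. It is closed, because flows depend continuously on vector fields. By (2),
$$g_\varepsilon\in\mathcal G,\quad g_\varepsilon=\mathrm{id}+\varepsilon X+o(\varepsilon)\quad\Longrightarrow\quad X\in\mathcal C. \tag{3}$$
Apply (3) to the Taylor expansions
$$X^\varepsilon\circ Y^\varepsilon=\mathrm{id}+\varepsilon(X+Y)+o(\varepsilon),$$
$$Y^{-\sqrt\varepsilon}\circ X^{-\sqrt\varepsilon}\circ Y^{\sqrt\varepsilon}\circ X^{\sqrt\varepsilon}=\mathrm{id}+\varepsilon(XY'-YX')+o(\varepsilon).$$
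It follows that $\mathcal L=\mathcal C\cap(-\mathcal C)$ is a closed vector space, stable under the bracket $[X,Y]=XY'-YX'$. It contains $1$ and $x$, whose flows are affine.

For $H\in\mathcal G$ and $z$ in its domain, $\mathcal G$ contains
$$h(x)=\frac{H(z+x)-H(z)}{H'(z)}=x+bx^2+cx^3+O(x^4),$$
where $2b=AH(z)$ and $6(c-b^2)=SH(z)$. Since
$$\varepsilon^{-1}h(\varepsilon x)=x+\varepsilon bx^2+o(\varepsilon),$$
(3) gives $bx^2\in\mathcal C$. Both signs of $b$ occur, so $x^2\in\mathcal L$.

Thus $\mathcal G$ contains the flow $x/(1-sx)$ of $x^2$ for all real $s$. For every $h$ as above, it therefore contains
$$\tilde h(x)=\frac{h(x)}{1+bh(x)}=x+(c-b^2)x^3+O(x^4).$$
Since
$$\varepsilon^{-1/2}\,\tilde h(\varepsilon^{1/2}x)=x+\varepsilon(c-b^2)x^3+o(\varepsilon)$$
and both signs of $c-b^2$ occur, we get $x^3\in\mathcal L$.

The identity $[x^2,x^k]=(k-2)x^{k+1}$ now shows that $\mathcal L$ contains all polynomials. By the Weierstrass theorem, $\mathcal L=C^\infty(\mathbb R)$.

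Finally, let $g$ be a local map and $K$ a compact interval in its domain. Take $s$ so large that $K+s$ and $g(K)+s$ lie strictly to the right of $K$. There is an increasing smooth diffeomorphism $u$ of $\mathbb R$ with $u(x)=x$ and $u(x+s)=g(x)+s$ for $x\in K$. The field $X=u'\circ u^{-1}$ has time-$s$ map $X^s(x)=u(u^{-1}(x)+s)$. So the map $X^s-s\in\mathcal G$ equals $g$ on $K$. As $K$ is arbitrary and $\mathcal G$ is closed, $g\in\mathcal G$. ∎

## 3. The blender supplies the affine maps

Let $\rho$ be as in Theorem 2. By persistence, there is an open interval $P\ni0$ such that $\rho_t\in\mathcal W^\infty(J)$ for all $t\in P$. Let $\varphi_i,\psi_i$ be the linearizing coordinates of the $i$-th pair, *restricted to $I_i$*, so that $H_i=\psi_i\circ\varphi_i^{-1}$. They do not depend on $t$.

**Lemma 5.** *For a residual set of $t\in P$, we have $\varphi_j^{-1}\circ\ell\circ\psi_i\in\overline{\Gamma(\rho_t)}$ for all $i,j$ and all increasing affine maps $\ell$.*

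*Proof.* Fix $i,j$, a map $\ell(y)=\alpha y+\beta$ with $\alpha>0$, a compact interval $K$ in the domain of $g=\varphi_j^{-1}\circ\ell\circ\psi_i$, and an integer $d\ge1$. Let $P'$ be the set of $t\in P$ for which some element of $\Gamma(\rho_t)$ is defined on $K$ and is at $C^d$-distance less than $1/d$ from $g$ there. The set $P'$ is open.

It suffices to prove that $P'$ is dense. We can then intersect these sets over all $i,j,d$, all rational $\alpha,\beta$ and all $K$ with rational endpoints. The remaining $\ell$ follow because $\overline{\Gamma(\rho_t)}$ is closed.

Write $p=p_j$, $\lambda=\lambda_j$, $q=q_i$ and $\mu=\mu_i$. Let $\varphi,\psi$ be the unrestricted linearizing coordinates at $p$ and $q$. Take $t_0\in P$ and a small $\delta>0$. The blender gives a non-empty word $\omega$ in the letters $1,2$ such that $T_t=\rho_t^\omega$ satisfies $|T_{t_0}(q)-p|<\delta$. The generators are increasing, so the chain rule gives
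$$\partial_tT_t(q)\ge1 .$$
Hence $T_{t_*}(q)=p$ for some $t_*$ with $|t_*-t_0|<\delta$.

The function $u_t(y)=\varphi\circ T_t\circ\psi^{-1}(y)$ is smooth near $(t,y)=(t_*,0)$, with $u_{t_*}(0)=0$ and $\partial_tu_t(0)>0$. By (1) and Kronecker's theorem, there are integers $m_k,n_k\to+\infty$ with
$$\lambda^{m_k}\mu^{n_k}\,u_{t_*}'(0)\to\alpha .$$
For large $k$, choose $t_k\to t_*$ with $u_{t_k}(0)=\beta\lambda^{-m_k}$. Put
$$v_k(y)=\lambda^{m_k}u_{t_k}(\mu^{n_k}y).$$
Then $v_k(0)=\beta$, and $v_k'(y)=\lambda^{m_k}\mu^{n_k}u_{t_k}'(\mu^{n_k}y)$ tends to the constant $\alpha$ with all derivatives on compact sets. Thus $v_k\to\ell$, and so $\varphi_j^{-1}\circ v_k\circ\psi_i\to g$.

The half-line $\varphi_j(I_j)$ is invariant under positive scalings. By the linearization equations, $\varphi_j^{-1}\circ v_k\circ\psi_i$ is therefore a restriction of
$$(f_0|_{I_j})^{m_k}\circ T_{t_k}\circ(f_0|_{I_i})^{n_k}\in\Gamma(\rho_{t_k}).$$
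So $t_k\in P'$ for large $k$, which proves density. ∎

*Proof of Theorem 2.* Take $t$ as in Lemma 5. Let $\Lambda$ be the semigroup generated by the increasing affine maps and $H_1,\dots,H_4$. Each $L\in\Lambda$ has the form $\ell_nH_{i_n}\ell_{n-1}\cdots H_{i_1}\ell_0$ with $\ell_0,\dots,\ell_n$ affine. Regrouping the factors gives
$$\varphi_1^{-1}L\,\psi_1=(\varphi_1^{-1}\ell_n\psi_{i_n})(\varphi_{i_n}^{-1}\ell_{n-1}\psi_{i_{n-1}})\cdots(\varphi_{i_1}^{-1}\ell_0\psi_1)\in\overline{\Gamma(\rho_t)} .$$
Let $g$ be a local map with domain and image in $I_1$. By (A), (S) and Lemma 4 applied to $\overline\Lambda$, there are $L_k\in\Lambda$ with $L_k\to\varphi_1\circ g\circ\psi_1^{-1}$. Then $\varphi_1^{-1}L_k\psi_1\to g$, so $g\in\overline{\Gamma(\rho_t)}$. ∎

## 4. Creating periodic points

**Lemma 6.** *Let $\rho\in\mathcal W^\infty(J)$ be rich, and let $\mathcal N$ be a $C^\infty$-open neighbourhood of $\rho$. Let $\omega$ be a word with $\rho^\omega(x_0)\in J$ for some $x_0\in I_1$. Then there is a word $\eta$ such that, for every $N$, some $\tilde\rho\in\mathcal N$ satisfies $\#\mathrm{Fix}_a(\tilde\rho^{\,\eta\omega})\ge N$.*

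*Proof.* The largest of the points $p_i,q_i$ is a fixed point of $f_0$ in $\operatorname{Int}J$. Just to its right, choose an open interval $U\subset J$ with $f_0(U)\subset J$. It is disjoint from every $I_i$. Shrink $U$ so that its closure misses the finitely many points visited by $x_0$ along $\omega$.

The blender gives words $\sigma,\tau$ in the letters $1,2$ with $\rho^{\sigma\omega}(x_0)\in U$ and $\rho^{\tau0\sigma\omega}(x_0)\in I_1$. Choose an open interval $D$ with $x_0\in D\subset I_1$, so small that its images along $\omega$ miss $U$ and
$$V:=\rho^{\sigma\omega}(D)\subset U,\qquad \rho^{\tau}(f_0(V))\subset I_1 .$$
Put $E=\rho^{\sigma\omega}|_D$ and $R=\rho^\tau|_{f_0(V)}$. By richness, there are $G_k\in\Gamma(\rho)$ with $G_k\to(R\circ f_0\circ E)^{-1}$. Hence
$$F_k:=(E\circ G_k\circ R)^{-1}\to f_0|_V .$$

Fix a smooth function $\chi$ with compact support in $V$ that equals $1$ on an open interval $V'$. Then fix $k$ so large that
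$$\hat f_0=f_0+\chi\cdot(F_k-f_0)$$
is defined and $(\hat f_0,f_1,f_2)\in\mathcal N$. Let $\gamma$ be the word of $G_k$, and put $\eta=\gamma\tau0\sigma$.

Given $N$, take a smooth function $v$ with compact support in $V'$ that has $N$ zeros at which $v'<0$. For small $\delta>0$, the map $h=\mathrm{id}+\delta v$ is a diffeomorphism preserving $V'$, and $\tilde\rho=(\hat f_0\circ h,f_1,f_2)$ lies in $\mathcal N$.

We have changed only $f_0$, and only inside $U$. This does not affect $E$ or $R$. It does not affect $G_k$ either, because elements of $\Gamma(\rho)$ apply $f_0$ only on the intervals $I_i$. Therefore, on $E^{-1}(V')$,
$$\tilde\rho^{\,\eta\omega}=G_k\circ R\circ F_k\circ h\circ E=E^{-1}\circ h\circ E .$$
This map has at least $N$ fixed points with derivative less than $1$. ∎

## 5. Elementary properties of $\mathcal W^r$

**Lemma 7.** *Let $1\le r\le\infty$.*

*(i) The sets $\mathcal W^r(J)$ and $\mathcal W^r_\#(J)$ are open.*

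*(ii) The rich polynomial triples in $\mathcal W^\infty(J)$ are dense in $\mathcal W^r(J)$.*

*(iii) The set $\mathcal W^r_\#$ is non-empty.*

*Proof.* (i) Condition (B) is $C^1$-open. So is the extra condition defining $\mathcal W^r_\#(J)$, by compactness of $[0,1]$. For (A) and (S), use the chain rules
$$A(g\circ h)=(Ag\circ h)\,h'+Ah,\qquad S(g\circ h)=(Sg\circ h)\,(h')^2+Sh .$$
Consider a repeller–attractor pair of $f=f_0$ and a point $z\in I$. Apply the first rule to $\psi\circ f^n=\mu^n\psi$ and to $\varphi\circ f^{-n}=\lambda^{-n}\varphi$, and let $n\to\infty$. This gives
$$A\psi(z)=\sum_{n\ge0}Af(f^nz)\,(f^n)'(z),\qquad A\varphi(z)=-\sum_{n<0}Af(f^nz)\,(f^n)'(z).$$
The same computation applies to $S$. Since $\psi=H\circ\varphi$ on $I$, we obtain
$$\begin{aligned}
AH(\varphi(z))\,\varphi'(z)&=\sum_{n\in\mathbb Z}Af(f^nz)\,(f^n)'(z),\\
SH(\varphi(z))\,\varphi'(z)^2&=\sum_{n\in\mathbb Z}Sf(f^nz)\,(f^n)'(z)^2 .
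\end{aligned}\tag{4}$$
Throughout a $C^1$-neighbourhood of $f$, the pair persists with $z$ between its two points, and $(f^n)'(z)\le C\theta^{|n|}$ with uniform $C$ and $\theta<1$. The two sums are therefore continuous in $f$ for the $C^2$ and $C^3$ topologies respectively. So (A) and (S) are open conditions.

(ii) By (i), smooth triples are dense in $\mathcal W^r(J)$. If $r\le 2$, we must also arrange the missing sign conditions.

Let $d\in\{2,3\}$, and take a smooth triple in $\mathcal W^{d-1}(J)$. For a pair as in (B), choose two points of $I$ on different $f_0$-orbits. Near each such point $z$, add to $f_0$ the function
$$c_z(x-z)^d\,\chi\big((x-z)/\delta\big),$$
where $\chi$ is a bump function equal to $1$ near $0$. For fixed $c_z$, this tends to $0$ in $C^{d-1}$ as $\delta\to0$.

For small $\delta$, the perturbation changes only the term $n=0$ of the relevant sum in (4) at $z$, namely the first sum if $d=2$ and the second if $d=3$. It adds $d!\,c_z/f_0'(z)$ to that term. Choose the two constants $c_z$ so that the two resulting sums have opposite signs. For small $\delta$, the new triple lies in $\mathcal W^d(J)$. It follows that $\mathcal W^\infty(J)$ is dense in $\mathcal W^r(J)$ for every $r$.

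By (i) and the Weierstrass theorem, polynomial triples are dense in $\mathcal W^\infty(J)$. Take one, with pairs $(p_i,q_i)$ witnessing (A) and (S). Choose a polynomial $Q$ with
$$Q(p_i)=Q(q_i)=Q'(q_i)=0,\qquad Q'(p_i)=1\qquad\text{for all } i.$$
For small $s$, replacing $f_0$ by $f_0+sQ$ preserves these pairs, their signs and the $\mu_i$, and it replaces $\lambda_j$ by $\lambda_j+s$. So (1) holds for all but countably many small $s$. Theorem 2 now gives nearby rich triples, which are still polynomial.

(iii) Take $J=[0.2,0.8]$, $f_1(x)=(2x+0.1)/3$ and $f_2(x)=(2x+0.9)/3$. Both maps contract $[0,1]$, and the interiors of $f_1(J)$ and $f_2(J)$ cover $J$. These properties are $C^1$-open. They imply that each $y\in J$ lies in $\rho^\omega(J)$ for arbitrarily long words $\omega$ in the letters $1,2$, while the length of $\rho^\omega([0,1])$ tends to $0$. So the closure of every forward orbit contains $J$.

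Any $f_0$ with a repeller–attractor pair in $\operatorname{Int}J$ thus gives an element of $\mathcal W^1_\#(J)$. By (i) and (ii), there are elements of $\mathcal W^\infty_\#(J)$ near it. ∎

## 6. Proofs of Theorem 1 and Corollary 3

Openness and non-emptiness were proved in Lemma 7.

**Part (b) and Corollary 3.** Every rich triple $\rho$ is $C^\infty$-universal. To see this, let $\Phi$ be an increasing affine map with $\Phi([0,1])\subset I_1$. For $g\in\mathcal E^\infty$, the map $\Phi\circ g\circ\Phi^{-1}$ extends to a local map with domain and image in $I_1$. By richness, $g$ is a $C^\infty$ limit of maps $\Phi^{-1}\circ\rho^\omega\circ\Phi$, and these eventually lie in $\mathcal E^\infty$. The same $\Phi$ serves for all $g$, so $\rho$ is $C^\infty$-universal. With Lemma 7(ii), this proves Corollary 3.

Now let $O\subset(\mathcal E^r)^N$ be open and non-empty. The set of $\rho\in\mathcal W^r$ that realize some element of $O$ with an affine $\Phi$ is open. It contains all rich triples, because $O$ contains smooth tuples. It is therefore dense. Intersecting over all $N$ and all $O$ in a countable basis proves (b).

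**Part (a).** For a non-empty word $\omega$, put
$$\mathcal U(\omega)=\{\rho\in\mathcal W^r:\ \#\mathrm{Fix}_a(\rho^\omega)\ge|\omega|\,a_{|\omega|}\},\qquad \mathcal V(\omega)=\bigcup_\eta\mathcal U(\eta\omega).$$
These sets are open, since hyperbolic attracting fixed points persist. For any rich triple, the word $\omega=0^n$ satisfies the hypothesis of Lemma 6, because $f_0(I_1)=I_1\subset J$. Apply that lemma with $N=|\eta\omega|\,a_{|\eta\omega|}$. Together with Lemma 7(ii), it shows that $\mathcal V(0^n)$ is dense in $\mathcal W^r$. Every triple in the residual set $\bigcap_n\mathcal V(0^n)$ satisfies (a).

**Part (c).** Let $\rho\in\mathcal W^\infty_\#(J)$ be rich, and let $x_0\in I_1$. By the definition of $\mathcal W^\infty_\#(J)$, every word $\omega$ has an extension $\omega'\omega$ that sends $x_0$ into $J$. Lemmas 6 and 7 therefore show that $\mathcal V(\omega)\cap\mathcal W^r_\#$ is dense in $\mathcal W^r_\#$ for every non-empty $\omega$.

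Take $\rho$ in the residual subset $\mathcal W^r_\#\cap\bigcap_\omega\mathcal V(\omega)$. For each $m$, consider the infinite words $\dots s_2s_1$ such that $\rho\in\mathcal U(s_n\dots s_1)$ for some $n\ge m$. They form an open set that meets every cylinder, and hence is dense. The intersection of these sets over $m$ is residual, and each of its words satisfies (c). ∎
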